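\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Short Proofs of the Tight Coreset Bounds for $(k,z)$-Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hu, Huang, Li, and Xu recently determined the size of strong coresets for $(k,z)$-clustering, up to polylogarithmic factors, in Euclidean spaces and in doubling metrics. We give short, self-contained proofs of both of their theorems.

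The Euclidean lower bound $\widetilde\Omega(\min\{k^{(2z+2)/(z+2)}\eps^{-2},k\eps^{-z-2}\})$ comes from moving a single center that is equidistant from all data points. For every $z$, this forces a coreset to count the points of certain halfspaces. A fourth moment shows that a small subset cannot do so when the points are built from the binary digits of $s$ and $s^2$.

In doubling dimension $D$, the bound is $\widetilde\Theta(kD\min\{k^{1-2/z}\eps^{-2},\eps^{-z}\})$. The same digit vectors give the lower bound. Ordinary sensitivity sampling gives both branches of the upper bound through one variance estimate.
\end{abstract}

\section{Introduction}

This paper is about how small a coreset for $(k,z)$-clustering can be.\footnote{The real exponent $z\ge1$ is fixed, and the constants in $O$, $\Omega$, $\lesssim$, $\gtrsim$, $\asymp$ may depend on it. Tildes also hide powers of $\log(2+k)$ and $\log(2+1/\eps)$. We write $[n]=\{1,\dots,n\}$.}

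\paragraph{$(k,z)$-clustering.}
Let $X$ be a finite subset of a metric space $(\calX,d)$, with weights $u_p>0$ that equal $1$ unless stated otherwise. A \emph{query} is a set $C\subseteq\calX$ of $k$ centers, and its cost is
\[
\cost_z(X,C)=\sum_{p\in X}u_p\,d^z(p,C),\qquad d(p,C)=\min_{c\in C}d(p,c).
\]
We consider Euclidean spaces and spaces of \emph{doubling dimension} at most $D$, in which each ball of radius $r$ lies in a union of $2^D$ or fewer balls of radius $r/2$.

\paragraph{Coresets.}
A coreset stands in for the data on all queries at once.

\begin{definition}[Coreset]
A subset $S\subseteq X$ with weights $w_p\ge0$ is an \emph{$\eps$-coreset} of $X$ if $|\cost_z(S,C)-\cost_z(X,C)|\le\eps\,\cost_z(X,C)$ for all queries $C$. Here the cost of $S$ is computed with the weights $w_p$.
\end{definition}

\paragraph{Coreset sizes.}
Every Euclidean dataset has an $\eps$-coreset of size $\widetilde O(k\eps^{-z-2})$~\cite{CLSS22} and one of size $\widetilde O(k^{(2z+2)/(z+2)}\eps^{-2})$~\cite{HLW24}. Cohen-Addad et al.~\cite{CLSS22} showed that $\Omega(k\eps^{-2})$ points can be necessary. L.~Huang, J.~Li, and Wu~\cite{HLW24} raised this to $\Omega(k\eps^{-z-2})$ for $\eps\gtrsim k^{-1/(z+2)}$. Hu, Huang, Li, and Xu~\cite{HHLX26} then matched the upper bounds for all $\eps$, and also settled doubling metrics for $z>2$.

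We know of two further proofs of the Euclidean lower bound. P.~Huang, Y.~Li, and Wu~\cite{HLW26} obtain it with a smaller logarithmic loss. Prabhu, Schwiegelshohn, and Shyam~\cite{PSS26}, independently of~\cite{HHLX26}, prove it for $k\ge2$ even when coreset points may lie outside $X$. Each of the three proofs needs some machinery to control a difference of $z$-th powers of distances (Table~\ref{tab:proofs}).
\begin{quote}
\textbf{Problem.} \emph{Can the tight bounds be proved by a short elementary argument that treats all exponents and both error regimes together?}
\end{quote}

\subsection{Our Contributions}

We give such an argument. The two theorems below are due to Hu et al.; our contribution is their proofs, which use no outside results beyond the inequalities of H\"older and Bernstein.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lp{4.9cm}p{5.9cm}l@{}}
\toprule
Proof & Cost difference & Why small subsets fail & Loss\\
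\midrule
\cite{HHLX26} & parity, from one center per level, calibrated to $z$ & greedy binary code and a fourth moment & $\log^5$\\[2pt]
\cite{HLW26} & perturbed ReLU & least singular value of a kernel matrix, Warren-type sign counting, and sampling & $\log^3$\\[2pt]
\cite{PSS26} & related to absolute inner products & Fourier analysis & polylog\\[2pt]
This paper & indicator of a halfspace & digits of $(s,s^2)$ and a fourth moment & $\log^4$\\
\bottomrule
\end{tabular}
\caption{Proofs of the Euclidean lower bound. The second and third rows follow the overviews given by their authors.}
\label{tab:proofs}
\end{table}

\begin{theorem}[Euclidean lower bound]\label{thm:euclid}
Fix $z\ge1$. For all $k\ge1$ and $0<\eps<1$, some finite unweighted Euclidean dataset admits only $\eps$-coresets of size
\[
\Omega\!\left(\frac{\min\{k^{\frac{2z+2}{z+2}}\eps^{-2},\;k\eps^{-z-2}\}}{\log^4(2+k^{-1/(z+2)}\eps^{-1})}\right).
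\]
\end{theorem}

This contains \cite[Theorem~1.2]{HHLX26}, and it matches the upper bounds quoted above up to polylogarithmic factors. We do not recover the two refinements found elsewhere, namely the exponent $3$ of~\cite{HLW26} and the arbitrary coreset locations of~\cite{PSS26}.

\begin{theorem}[Doubling metrics; {\cite[Theorem~1.4]{HHLX26}}]\label{thm:doubling}
Fix $z\ge2$. There are $C_z>0$ and $\eps_z\in(0,1)$ for which the following holds. If $k\ge1$, $0<\eps\le\eps_z$, and $D\ge C_z\log(2/\eps)$, then the least size of an $\eps$-coreset, in the worst case over finite weighted datasets in spaces of doubling dimension at most $D$, is
\[
\widetilde\Theta\bigl(kD\min\{k^{1-2/z}\eps^{-2},\;\eps^{-z}\}\bigr).
\]
\end{theorem}

Section~\ref{sec:euclid} proves Theorem~\ref{thm:euclid}. Theorem~\ref{thm:doubling} is the combination of Lemmas~\ref{lem:lower} and~\ref{lem:upper}.

\subsection{Technical Overview}

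\paragraph{Revisiting the previous constructions.}
The layout of our instance is inherited. As in~\cite{HLW24}, clusters sit on orthogonal axes. Most clusters receive a center of their own, while a few \emph{active} ones share about $k/2$ distant centers. As in~\cite{HHLX26}, each cluster consists of groups of $q$ points, one group per \emph{label}, and we subtract the errors of two queries. The closest layout is that of~\cite{HLW26}, which has one center per label and a further center equidistant from the active points. Their two queries differ by the presence of the label centers. The saving at a point then depends nonlinearly on its position, and their hard set comes from the spectrum of that nonlinear function.

\paragraph{Moving one center.}
We keep the label centers in both queries and move the equidistant center instead. A center at distance $R$ from every data point replaces $d(p,C)$ by $\min\{d(p,C),R\}$. If no distance $d(p,C)$ lies strictly between $R'$ and $R>R'$, then
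\[
\min\{d(p,C),R\}^z-\min\{d(p,C),R'\}^z=(R^z-R'^{\,z})\,\one[d(p,C)\ge R].
\]
Integer inner products supply such a gap. The exponent $z$ now affects only a scalar, and the coreset must approximately \emph{count} the points far from $C$. Within a group, those points form a halfspace. We never need to know which center is nearest to a point.

\paragraph{Halfspaces are hard to count.}
Suppose $\ip{x}{v}$ takes $O(\log q)$ integer values on a group. Then halfspace counts determine how many points have each residue of $\ip{x}{v}$ modulo $3$. If the group is a Sidon set, meaning that its pairwise sums are distinct, omitting half of it spoils these counts by $\Omega(\sqrt q)$ on average over $v$. This step is a variant of \cite[Lemma~2.1]{HHLX26} with explicit vectors.

\paragraph{Lower bounds in doubling metrics.}
Here a residue class can be written directly into the distances. We use a trimmed version of the instance in \cite[Section~3]{HHLX26}. A product metric makes the triangle inequality and the dimension bound immediate.

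\paragraph{Upper bounds in doubling metrics.}
Hu et al.\ prove one branch with a new two-point sampling scheme, quote the other from~\cite{CSS21}, and quote a size-reduction theorem from~\cite{BJKW21}. We show that the usual sensitivity distribution suffices. Its variance is governed by the ratio between a point's distance to the query and the point's own scale. The distribution keeps this ratio below roughly $k^{1/z}$, and ratios above $1/\eps$ can be capped. These two limits are the two branches. Our covering argument is adapted from \cite[Lemma~4.4]{HHLX26}, and a short recursion carries out the size-reduction idea of~\cite{BJKW21}.

\subsection{Other Related Work}

\paragraph{Sidon sets and fourth moments.}
Sidon sets built from $(s,s^2)$ go back to Erd\H{o}s and Tur\'an~\cite{ET41}, and Sidon sets of binary vectors were studied by Lindstr\"om~\cite{Lin69}. Bounding a first moment from below by second and fourth moments is classical; see~\cite{Rud60,Ber97}.

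\paragraph{Sensitivity sampling.}
The distribution in Section~\ref{sec:upper} comes from~\cite{LS10,FL11,VX12}. Reducing the variance by subtracting the cost of a cluster's center is also known~\cite{CSS21,HLW24}. Bansal et al.~\cite{BCPSS24} obtained the best known Euclidean $k$-means bounds by sensitivity sampling.

\section{Optimal Euclidean lower bound}\label{sec:euclid}

Given an $\eps$-coreset $(S,w)$ of an unweighted dataset $X$, set $w_p=0$ outside $S$. Write $A_p=w_p-1$ and $A(Z)=\sum_{p\in Z}A_p$. Say that two queries $C^+,C^-$ \emph{isolate $Z\subseteq X$ with gap $\kappa>0$} if
\[
d^z(p,C^+)-d^z(p,C^-)=\kappa\,\one[p\in Z]\qquad\text{for all }p\in X.
\]
In that case, subtracting the coreset's errors on the two queries gives
\begin{equation}\label{eq:count}
\kappa\,|A(Z)|\le\eps\bigl(\cost_z(X,C^+)+\cost_z(X,C^-)\bigr).
\end{equation}

\subsection{Construction of the dataset}\label{sec:data}

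For an integer $q\ge1$, let $L=\lceil\log_2(q^2+1)\rceil\le2\log_2(2q)$. For $s\in[q]$, let $x_s\in\{0,1\}^{4L}$ list the $L$ binary digits of $s$, the $L$ binary digits of $s^2$, and the complements of these $2L$ digits. Thus $x_s$ has exactly $2L$ ones. Let $V=\{1,2,3\}^{4L}$. Every $v\in V$ satisfies $\|v\|^2\le36L$ and $\ip{x_s}{v}\in[6L]$. For $r\in\{0,1,2\}$, put
\[
H_{v,r}=\{s\in[q]:\ip{x_s}{v}\equiv r\pmod 3\}.
\]
The following lemma is proved in Section~\ref{sec:digits}.

\begin{lemma}[Discrepancy of the digit vectors]\label{lem:digits}
Let $G$ be a finite set, and let $A\in\R^{G\times[q]}$ have at least half of its entries equal to $-1$. Then there are $T\subseteq G$, $v\in V$, and $r\in\{0,1,2\}$ with
\[
|A(T\times H_{v,r})|\ge|G|\sqrt q/18.
\]
\end{lemma}

Assume $k\ge2$ and let $m=\lfloor k/2\rfloor$. Take an integer $n\ge1$ with $n^{1+z/2}\le m$, and let $B=\lfloor n^{1+z/2}\rfloor$. We work in the orthogonal sum $\R^B\oplus(\R^{4L})^m\oplus\R$. Let $e_1,\dots,e_B$ be the standard basis of the first summand, and let $f$ be a unit vector in the last. Write $x^{(i)}$ for the vector $x\in\R^{4L}$ placed in block $i$ of the middle summand. The dataset $X$ consists of the $Bmq$ distinct points
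\[
p_{j,i,s}=e_j+\frac{x_s^{(i)}}{\sqrt{nL}},\qquad j\in[B],\ i\in[m],\ s\in[q],
\]
which we identify with their index triples. We call $j$ the \emph{cluster} of the point and $i$ its \emph{label}. Each point is at distance $\sqrt{2/n}$ from its $e_j$. With $\rho=2+2/n\in(2,4]$, we have
\begin{equation}\label{eq:dist}
\|p-c\|^2=\rho-2\ip pc\qquad\text{for all $p\in X$ and all unit vectors $c$.}
\end{equation}

\subsection{A family of query center sets}

\begin{claim}[Isolating a halfspace]\label{clm:isolate}
Let $J\subseteq[B]$ have size $n$. Let $T\subseteq J\times[m]$, $v\in V$, and $\ell\in\{0,\dots,6L\}$. Then two queries, each of cost at most $2^{z+1}nmq$, isolate the set
\[
Z_\ell=T\times\{s:\ip{x_s}{v}\le\ell\}
\]
with gap at least $1/(18L\sqrt n)$.
\end{claim}

\begin{proof}
Let $\delta=1/(9L\sqrt n)$. For each label $i$, define
\[
c_i=\frac{v^{(i)}}{9\sqrt L}-\delta\ell\sum_{j:(j,i)\in T}e_j+\lambda_if.
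\]
Each of the first two terms has squared norm at most $36/81$, so we can choose $\lambda_i$ to make $c_i$ a unit vector. The set $C=\{c_i:i\in[m]\}\cup\{e_j:j\notin J\}$ consists of at most $m+B-n\le k-1$ unit vectors, and
\[
\ip{p_{j,i,s}}{c_{i'}}=\delta\Bigl(\one[i'=i]\,\ip{x_s}{v}-\one[(j,i')\in T]\,\ell\Bigr).
\]
If $p=p_{j,i,s}\in Z_\ell$, all these inner products are at most $0$, and $p$ is orthogonal to every $e_{j'}$ with $j'\notin J$. If $p\notin Z_\ell$, then $\ip{p}{c_i}$ is a positive integer multiple of $\delta$. Hence, by~\eqref{eq:dist},
\[
d^2(p,C)\ge\rho\quad\text{on }Z_\ell,\qquad d^2(p,C)\le\rho-2\delta\quad\text{on }X\setminus Z_\ell.
\]
Now let
\[
C^+=C\cup\{f\},\qquad C^-=C\cup\{\sqrt{1-2\delta}\,f\},
\]
padded to size $k$ with remote points. The added center is at squared distance $\rho$, respectively $\rho-2\delta$, from every data point. It therefore determines the cost on $Z_\ell$ and has no effect elsewhere. So $C^\pm$ isolate $Z_\ell$ with gap
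\[
\rho^{z/2}-(\rho-2\delta)^{z/2}\ge\sqrt\rho-\sqrt{\rho-2\delta}\ge\delta/2,
\]
where we used $a^z-b^z\ge a-b$ for $a\ge b\ge1$.

Under either query, every point costs at most $\rho^{z/2}\le2^z$, and a point in a cluster outside $J$ costs at most $(2/n)^{z/2}$. The total is at most $(2^zn+(2/n)^{z/2}B)mq\le2^{z+1}nmq$.
\end{proof}

\subsection{Coreset error and parameter choice}

\begin{proposition}\label{prop:half}
If $X$ has an $\eps$-coreset of size at most $|X|/2$, then $\eps L^2\sqrt{nq}\gtrsim1$.
\end{proposition}

\begin{proof}
Let $J$ consist of the $n$ clusters with the most omitted points. Then $A=-1$ on at least half of $J\times[m]\times[q]$. Take $T,v,r$ from Lemma~\ref{lem:digits} with $G=J\times[m]$. By Claim~\ref{clm:isolate} and~\eqref{eq:count}, we have $|A(Z_\ell)|\lesssim\eps L\sqrt n\cdot nmq$ for $0\le\ell\le6L$. The set $T\times H_{v,r}$ is the disjoint union of the sets $Z_\ell\setminus Z_{\ell-1}$ over those $\ell\in[6L]$ with $\ell\equiv r\pmod3$. Therefore
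\[
nm\sqrt q/18\le|A(T\times H_{v,r})|\lesssim\eps L^2\sqrt n\cdot nmq.\qedhere
\]
\end{proof}

\paragraph{Parameter choice.}
Let $\Lambda=\gamma\eps^{-2}$, where $\gamma>0$ is a small constant depending on $z$. By the proposition, every $\eps$-coreset has more than $|X|/2$ points whenever $nq\log_2^4(2q)\le\Lambda$. Suppose $\Lambda\ge1$. Take
\[
n=\bigl\lfloor\min\{m^{2/(z+2)},\Lambda\}\bigr\rfloor\asymp\min\{k^{2/(z+2)},\eps^{-2}\},
\]
and let $q\ge1$ be the largest integer with $q\log_2^4(2q)\le\Lambda/n$. By maximality, $q\gtrsim(\Lambda/n)/\log^4(2\Lambda/n)$. Hence
\[
|X|=Bmq\gtrsim\frac{k\eps^{-2}n^{z/2}}{\log^4(2\Lambda/n)}
\gtrsim\frac{k\eps^{-2}\min\{k^{z/(z+2)},\eps^{-z}\}}{\log^4(2+k^{-1/(z+2)}\eps^{-1})}.
\]
This is Theorem~\ref{thm:euclid} for $k\ge2$ and $\eps\le\sqrt\gamma$.

\subsection{Proof of Lemma~\ref{lem:digits}: a fourth moment}\label{sec:digits}

Suppose $x_s+x_t=x_{s'}+x_{t'}$. Weighting the digits by powers of two gives $s+t=s'+t'$ and $s^2+t^2=s'^2+t'^2$. Hence $(s',t')$ is $(s,t)$ or $(t,s)$.

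Let $\omega$ be a primitive cube root of unity and let $v$ be uniform in $V$. Then $\E\,\omega^{\ip yv}=0$ for every nonzero $y\in\{-2,\dots,2\}^{4L}$. For $\alpha\in G$, let $A_\alpha$ be row $\alpha$ of $A$, and put $Y_\alpha=\sum_sA_{\alpha,s}\,\omega^{\ip{x_s}{v}}$. Expanding and using these two facts gives
\[
\E|Y_\alpha|^2=\|A_\alpha\|_2^2,\qquad\E|Y_\alpha|^4\le2\|A_\alpha\|_2^4.
\]
H\"older's inequality $\E|Y|^2\le(\E|Y|)^{2/3}(\E|Y|^4)^{1/3}$ now yields
\[
\E|Y_\alpha|\ge\|A_\alpha\|_2/\sqrt2\ge\|A_\alpha\|_1/\sqrt{2q}.
\]
We have $\sum_\alpha\|A_\alpha\|_1\ge|G|q/2$ and $|Y_\alpha|\le\sum_{r}|A(\{\alpha\}\times H_{v,r})|$. So some $v$ and $r$ satisfy
\[
\sum_{\alpha\in G}|A(\{\alpha\}\times H_{v,r})|\ge\frac{|G|\sqrt q}{6\sqrt2}\ge\frac{|G|\sqrt q}{9}.
\]
The rows on which $A(\{\alpha\}\times H_{v,r})$ is positive, or those on which it is negative, contribute at least half of this sum. Let $T$ be that set of rows.\qed

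\subsection{Remaining parameter ranges}

If $\eps$ is bounded below by a constant, the claimed bound is $O(k)$. Let $X$ be any $k$ distinct points. If a coreset omits $p$, then $X\setminus\{p\}$ and one point outside $X$ form a query with zero coreset cost and positive true cost. So all $k$ points are needed.

If $k=1$ and $\eps$ is small, let $X$ be the standard basis of $\R^N$, as in~\cite{CLSS22}. Suppose a coreset omits $t\ge N/2$ points, and let $c$ be their sum divided by $\sqrt t$. The queries $\{-c\}$ and $\{c\}$ cost at most $2^zN$ each. They isolate the omitted points with gap $(2+2/\sqrt t)^{z/2}-(2-2/\sqrt t)^{z/2}\gtrsim1/\sqrt t$. Then~\eqref{eq:count} gives $\sqrt t\lesssim\eps N$, which is false when $N$ is a small constant times $\eps^{-2}$. This finishes the proof of Theorem~\ref{thm:euclid}.

\section{Lower bound in doubling metrics}

\begin{lemma}[Doubling lower bound]\label{lem:lower}
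Under the hypotheses of Theorem~\ref{thm:doubling}, some finite metric space of doubling dimension at most $D$ contains an unweighted dataset $X$ with $|X|\asymp kD\min\{k^{1-2/z}\eps^{-2},\eps^{-z}\}$, all of whose $\eps$-coresets have more than $|X|/2$ points.
\end{lemma}

\subsection{Construction of the ambient metric}

Let $B=\lceil k/2\rceil$. Take positive integers $m\le B$, $n$, and $q$, and put $R=m^{1/z}$. We reuse $L$, $V$, and $H_{v,r}$ from Section~\ref{sec:data}.

Let $Y$ consist of the set $P=[m]\times[n]\times[q]$ and of one candidate center $c_{i,U,v,r}$ for each $i\in[m]$, $U\subseteq[n]$, $v\in V$, and $r\in\{0,1,2\}$. This candidate is at distance $R$ from the points of $\{i\}\times U\times H_{v,r}$ and at distance $R+1$ from the rest of $P$. All other pairs of distinct points are at distance $1$. Each triangle has sides $(1,1,1)$, or $(1,a,b)$ with $a,b\in\{R,R+1\}$, so this is a metric $d_Y$. Set
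\[
\calX=[2k]\times Y,\qquad d\bigl((b,y),(b',y')\bigr)=(R+1)|b-b'|+d_Y(y,y'),\qquad X=[B]\times P.
\]
We call $\{b\}\times Y$ \emph{copy $b$}.

Each fiber $[2k]\times\{y\}$ is isometric to a subset of the line. Its intersection with a ball of radius $t$ therefore splits into four sets of diameter at most $t/2$. So the doubling dimension is at most
\begin{equation}\label{eq:ddim}
\log_2(4|Y|)=2+\log_2\bigl(mnq+3^{4L+1}2^nm\bigr)\le n+O(\log(2mq)).
\end{equation}

\subsection{Query center sets and costs}

Suppose an $\eps$-coreset has at most $|X|/2$ points. Let $g=\lfloor B/m\rfloor$, so that $gm\le B\le2gm$. Let $J\subseteq[B]$ index the $g$ copies with the most omitted points. Take $T,v,r$ from Lemma~\ref{lem:digits} with $G=J\times[m]\times[n]$, and write $U_{b,i}=\{j:(b,i,j)\in T\}$.

Let $C^-$ contain $(b,c_{i,U_{b,i},v,r})$ for all $b\in J$ and $i\in[m]$, together with one data point from each copy in $[B]\setminus J$. Obtain $C^+$ by replacing every $U_{b,i}$ with $\emptyset$. Each set has $gm+B-g\le2B-1\le k$ centers. Pad both to size $k$ from the copies $b>B$, which changes no cost.

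In the copies of $J$, every data point is at distance $R+1$ from both queries, except that the points of $T\times H_{v,r}$ are at distance $R$ from $C^-$. In the other copies, the distance is at most $1$ and is the same for both queries. Thus $C^\pm$ isolate $T\times H_{v,r}$ with gap $(R+1)^z-R^z\ge R^{z-1}$. Each query costs at most $(g(2R)^z+B)mnq\lesssim R^z|G|q$.

\subsection{Coreset error and parameter choice}

Lemma~\ref{lem:digits} and~\eqref{eq:count} give $|G|\sqrt q\lesssim\eps R|G|q$, that is, $m^{2/z}q\gtrsim\eps^{-2}$. So no such coreset exists if $m^{2/z}q\le\Lambda:=\gamma\eps^{-2}$, for a small constant $\gamma\in(0,1)$. Let $\eps_z=\sqrt\gamma$, so that $\Lambda\ge1$, and choose
\[
m=\min\{B,\lfloor\Lambda^{z/2}\rfloor\},\qquad q=\lfloor\Lambda/m^{2/z}\rfloor,\qquad n=\lfloor D/2\rfloor.
\]
Since $mq\le\eps^{-z-2}$, the bound~\eqref{eq:ddim} is at most $D$ when $C_z$ is large enough. Finally, $|X|=Bmnq\asymp kD\eps^{-2}m^{1-2/z}$ and $m\asymp\min\{k,\eps^{-z}\}$. This proves Lemma~\ref{lem:lower}.\qed

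\section{Upper bound in doubling metrics}\label{sec:upper}

In this section $z\ge2$, $D\ge1$, and $0<\eps<1$. The dataset $X$ is weighted and lies in a space of doubling dimension at most $D$. We allow all queries with $1\le|C|\le k$. Put
\[
K=\min\{k^{1/z},1/\eps\},\qquad\text{so that}\qquad K^{z-2}\eps^{-2}=\min\{k^{1-2/z}\eps^{-2},\eps^{-z}\}.
\]

\begin{lemma}[Doubling upper bound]\label{lem:upper}
$X$ has an $\eps$-coreset of size $O\bigl(kK^{z-2}\eps^{-2}[D\log(2/\eps)+\log(2k)]\bigr)$.
\end{lemma}

\subsection{Coreset construction and proof of Lemma~\ref{lem:upper}}

A dataset of at most $k$ points is its own coreset, so assume $|X|>k$. Let $\{a_1,\dots,a_k\}$ be a cheapest $k$-subset of $X$, and let $\Phi>0$ be its cost. Moving each center to its nearest data point shows that $\Phi\le2^z\cost_z(X,C)$ for every query $C$. Assign each point to a nearest $a_i$, which gives clusters $P_i$ of total weight $M_i>0$. For $p\in P_i$, define
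\[
a_p=a_i,\qquad r_p=\Bigl(d^z(p,a_i)+\frac{\Phi}{kM_i}\Bigr)^{1/z}.
\]
Draw $N$ independent points, choosing $p$ with probability $\pi_p=u_pr_p^z/(2\Phi)$. Each draw of $p$ adds $2\Phi/(Nr_p^z)$ to its weight $w_p$. For every outcome,
\begin{equation}\label{eq:total}
\sum_pu_pr_p^z=\sum_pw_pr_p^z=2\Phi.
\end{equation}

\begin{lemma}[Sampling guarantee]\label{lem:sample}
For some $N\lesssim kK^{z-2}\eps^{-2}[D\log(2/\eps)+\log(2|X|)]$, the sample is an $\eps$-coreset with probability at least $1/2$.
\end{lemma}

\paragraph{Removing the input-size dependence.}
Let $F(\eps)\le|X|$ be the least size of an $\eps$-coreset of $X$. An $\eps/3$-coreset of an $\eps/3$-coreset is an $\eps$-coreset, so Lemma~\ref{lem:sample} gives
\begin{equation}\label{eq:recursion}
F(\eps)\lesssim kK^{z-2}\eps^{-2}\bigl[D\log(2/\eps)+\log(2F(\eps/3))\bigr]\lesssim kD\eps^{-z-1}\sqrt{F(\eps/3)}.
\end{equation}
Hence the finite number $\Gamma=\sup_{0<\eps<1}\eps^{2z+2}F(\eps)$ satisfies $\Gamma\lesssim kD\sqrt\Gamma$, and so $\Gamma\lesssim(kD)^2$. It follows that $\log(2F(\eps/3))\lesssim\log(2kD/\eps)$. Substituting this into the first inequality of~\eqref{eq:recursion} proves Lemma~\ref{lem:upper}.

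\subsection{Proof of Lemma~\ref{lem:sample}: error analysis}

After rescaling $\eps$, it suffices to prove relative error $O(\eps)$ for $\eps\le1/2$. For a query $C$, write $\Delta_p=d(a_p,C)$ and $Q_C=\cost_z(X,C)+\Phi\asymp\cost_z(X,C)$. The triangle inequality gives
\begin{equation}\label{eq:anchor}
|d(p,C)-\Delta_p|\le r_p,\qquad\sum_pu_p\Delta_p^z\le2^{z-1}Q_C.
\end{equation}
Cap the distances at $\tau_p=r_p/\eps$ and define
\[
g_C(p)=\min\{d(p,C),\tau_p\}^z-\min\{\Delta_p,\tau_p\}^z.
\]
We claim that
\begin{equation}\label{eq:split}
d^z(p,C)=\Delta_p^z+g_C(p)+O(\eps\Delta_p^z).
\end{equation}
If $\Delta_p\le\tau_p/2$, the caps have no effect and there is no error. Otherwise $r_p\le2\eps\Delta_p$, and so $|g_C(p)|\le|d^z(p,C)-\Delta_p^z|\lesssim\eps\Delta_p^z$.

\paragraph{Bounding the variance.}
For $h:X\to\R$, the sum $\sum_pw_ph(p)$ is the average of $N$ independent copies of $\xi=2\Phi h(p)/r_p^z$, where $p\sim\pi$. Its mean is $\sum_pu_ph(p)$. We apply Bernstein's inequality (Lemma~\ref{lem:bernstein}) to two choices of $h$.

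For $h=\one_{P_i}$, we have $0\le\xi\le2kM_i$ and $\E\xi^2\le2kM_i^2$. Hence
\begin{equation}\label{eq:mass}
\Bigl|\sum_{p\in P_i}(w_p-u_p)\Bigr|\le\eps M_i\quad\text{except with probability }2e^{-N\eps^2/(8k)}.
\end{equation}

For $h=g_C$, put $\lambda=Q_C/\Phi\ge1$ and $y_p=\min\{\Delta_p/r_p,1/\eps\}$. The two capped distances differ by at most $r_p$, and one of them equals $r_py_p$. So $|g_C(p)|\le zr_p^z(1+y_p)^{z-1}$. From~\eqref{eq:anchor} and $r_p^z\ge\Phi/(kM_i)$ we get
\[
\E y_p^z\lesssim\lambda,\qquad y_p^z\lesssim\min\{k\lambda,\eps^{-z}\}\le K^z\lambda.
\]
It follows that
\[
|\xi|\lesssim\Phi(1+y_p^{z-1})\lesssim K^{z-1}Q_C,\qquad
\E\xi^2\lesssim\Phi^2\bigl(1+(K^z\lambda)^{1-2/z}\,\E y_p^z\bigr)\lesssim K^{z-2}Q_C^2.
\]
Since $\eps K\le1$, we obtain
\begin{equation}\label{eq:residual}
\Bigl|\sum_p(w_p-u_p)g_C(p)\Bigr|\le\eps Q_C\quad\text{except with probability }2e^{-\Omega(N\eps^2/K^{z-2})}.
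\end{equation}

\paragraph{Covering the queries.}
For each $p\in X$, cover the ball of radius $2\tau_p$ about $p$ by $(2/\eps)^{O(D)}$ balls of radius $\eps^zr_p$. List all these small balls in order of nondecreasing radius. The \emph{type} of a center is the first listed ball that contains it, or ``none.'' Put two queries in the same \emph{class} if they have the same set of types. There are $\exp(O(k[D\log(2/\eps)+\log(2|X|)]))$ classes.

Let $c,c'$ have the same type, and let $p\in X$. If one of them is within $2\tau_p$ of $p$, their common ball has radius at most $\eps^zr_p$, so $d(c,c')\le2\eps^zr_p$. Otherwise both are at distance at least $\tau_p$ from $p$ and from $a_p$. Hence, within a class, each capped distance in $g_C(p)$ varies by at most $2\eps^zr_p$. The map $t\mapsto t^z$ is $z\tau_p^{z-1}$-Lipschitz on $[0,\tau_p]$, so
\begin{equation}\label{eq:class}
|g_C(p)-g_{C'}(p)|\le4z\eps r_p^z\qquad\text{for $C,C'$ in the same class.}
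\end{equation}

\paragraph{Uniform coreset guarantee.}
In each class, fix a representative $C'$ such that $Q_{C'}\le2Q_C$ for all members $C$. This is possible because $Q_C\ge\Phi>0$. Take $N$ as in Lemma~\ref{lem:sample} with a large constant. By a union bound, with probability at least $1/2$, inequality~\eqref{eq:mass} holds for every cluster and~\eqref{eq:residual} holds for every representative.

On this event, take any query $C$ and sum~\eqref{eq:split} against $w_p-u_p$. Since $\Delta_p$ is constant on clusters, \eqref{eq:mass} and~\eqref{eq:anchor} bound the contributions of the first and last terms by $O(\eps Q_C)$. By~\eqref{eq:residual}, \eqref{eq:class}, and~\eqref{eq:total}, the middle term contributes at most $\eps Q_{C'}+16z\eps\Phi\lesssim\eps Q_C$. The total error is $O(\eps)\cost_z(X,C)$. This proves Lemma~\ref{lem:sample}, and with it Theorem~\ref{thm:doubling}.\qed

\appendix
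\section{Auxiliary results}

\begin{lemma}[Bernstein's inequality; see {\cite[Chapter~2]{BLM13}}]\label{lem:bernstein}
Let $\bar\xi$ be the average of $N$ independent copies of a real random variable $\xi$ with $|\xi|\le b$ and $\E\xi^2\le\sigma^2$. Then, for all $t>0$,
\[
\Pr\bigl[|\bar\xi-\E\xi|>t\bigr]\le2\exp\Bigl(-\frac{Nt^2}{2\sigma^2+2bt}\Bigr).
\]
\end{lemma}

\end{document}
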